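# A direct proof of existence for the double obstacle problem for least gradient functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kline proved that the least gradient problem with two continuous obstacles and a two-sided continuous boundary condition is solvable in a uniform domain with boundary of positive mean curvature in a metric measure space. His proof builds the solution one level set at a time, from auxiliary problems on enlarged domains. We give a short proof by the direct method: every minimizing sequence of the original problem has a subsequence converging to a solution. A single exchange inequality shows that the boundary condition survives in the limit.

## 1. The theorem

Let $(X,d,\mu)$ be a complete metric space with a doubling Borel regular measure, supporting a $(1,1)$-Poincaré inequality. Let $\Omega\subset X$ be a bounded domain with $\mu(X\setminus\Omega)>0$. We write $\|Dv\|$ for the total variation in the sense of Miranda [M], and put
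$$
V(v)=\|Dv\|(\Omega),\qquad P(E)=\|D\chi_E\|(X),\qquad \tau(a)=\min\{1,\max\{a,0\}\}.
$$
The notation $A\sqsubset B$ means $\mu(A\setminus B)=0$. The codimension one Hausdorff measure is
$$
\mathcal H(A)=\lim_{\delta\to0}\ \inf\Big\{\sum_i\frac{\mu(B(x_i,r_i))}{r_i}:\ A\subset\bigcup_iB(x_i,r_i),\ r_i<\delta\Big\}.
$$
A function $v$ on $\Omega$ has *trace* $Tv(z)\in\mathbb R$ at $z\in\partial\Omega$ if the mean of $|v-Tv(z)|$ over $\Omega\cap B(z,r)$ tends to $0$ as $r\to0$.

Let $B$ be a ball with $P(B)<\infty$. Call $b\in BV(X)$ a *competitor* for $B$ if $b=\chi_B$ on $X\setminus\Omega$. The *minimal weak solution set* $E_B$ of [LMSS, §3] is defined by requiring that $\chi_{E_B}$ be a competitor and that every competitor $b$ satisfy
$$
\|Db\|(X)\ge P(E_B),\quad\text{with equality only if } b\ge\chi_{E_B}\ \text{a.e.}\tag{1}
$$
In [LMSS] and [K] the variation is measured on $\overline\Omega$. This is equivalent, since all competitors have the same finite variation on $X\setminus\overline\Omega$.

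We make the following assumptions.

* **(H1)** $\Omega$ is a uniform domain.
* **(H2)** $\mathcal H(\partial\Omega)<\infty$, and there are $c,r_0>0$ such that $\mathcal H(\partial\Omega\cap B(z,r))\ge c\,\mu(B(z,r))/r$ for all $z\in\partial\Omega$ and $0<r<r_0$.
* **(H3)** $\mathcal H(\{z\})=0$ for every $z\in\partial\Omega$.
* **(H4)** (Positive mean curvature.) For every $z\in\partial\Omega$ and all sufficiently small $r$ with $P(B(z,r))<\infty$, there is $\rho>0$ such that $B(z,\rho)\sqsubset E_{B(z,r)}$.

These are the hypotheses of [K], except that we do not require $\mathcal H|_{\partial\Omega}$ to be doubling.

Let $f,g:\partial\Omega\to\mathbb R$ and $\psi_1,\psi_2:\overline\Omega\to[-\infty,\infty]$ be continuous, and set
$$
\mathcal K=\{v\in BV(\Omega):\ \psi_1\le v\le\psi_2\ \ \mu\text{-a.e. in }\Omega,\quad f\le Tv\le g\ \ \mathcal H\text{-a.e. on }\partial\Omega\}.
$$
A *strong solution* is a minimizer of $V$ over $\mathcal K$.

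**Theorem.** *Assume (H1)–(H4) and $\mathcal K\ne\varnothing$. Then every minimizing sequence for $V$ in $\mathcal K$ has a subsequence converging in $L^1(\Omega)$ to a strong solution. In particular, a strong solution exists.*

### Previous results

In $\mathbb R^n$, existence for continuous boundary data is due to Sternberg, Williams and Ziemer [SWZ], and with one obstacle to Ziemer and Zumbrun [ZZ]. Anisotropic versions are treated in [JMN] and [FM]. In metric spaces, Lahti, Malý, Shanmugalingam and Speight [LMSS] introduced the curvature condition and treated $f=g$ without obstacles.

The existence statement above is the main theorem of Kline [K, Theorem 1.1], and his is the only proof I know. For almost every level, he solves auxiliary problems on $\varepsilon$-neighbourhoods of $\Omega$ and lets $\varepsilon\to0$. He then constructs minimal solution sets, proves that they are nested, and stacks them into a function. The argument uses:

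* density, porosity and stability theorems for perimeter minimizers;
* a BV extension theorem and the decomposition of the variation measure;
* continuous BV extensions of $f$ and $g$;
* the equivalence of weak and strong solutions from [LMSS].

### What is new

The proof below uses none of these constructions and invokes none of these results. It consists of two short lemmas, both proved here, and the exchange inequality (5). It also gives more: the compactness of all minimizing sequences is not in [K]. Kline's minimal and maximal solutions follow from it in a few lines (Section 5).

The idea is as follows. Near a boundary point, we remove a piece $w$ from $\chi_{E_B}$ and add it to a function $v\in\mathcal K$. This keeps $v$ admissible and does not increase the sum of the two energies. So if $v$ is almost minimizing, then $\chi_{E_B}-w$ is an almost minimizing competitor. In the limit, (1) forces $w=0$, and this yields the boundary condition.

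Comparison with a local perimeter minimizer is a classical device, used in [SWZ], [JMN], [LMSS] and [K]. Here it is applied to a minimizing sequence, so no relaxed problem has to be formulated or solved.

## 2. Standard facts

For open $U\subset X$, the variation $\|Dv\|(U)$ is the infimum of $\liminf_i\int_U G_i\,d\mu$ over locally Lipschitz $v_i\to v$ in $L^1_{\rm loc}(U)$ with upper gradients $G_i$. Using $N^{1,1}_{\rm loc}$ approximants, as in [K], gives the same quantity. We use the following general facts, none of which concerns minimizers.

**(F1) Basic calculus** [M, §§3–4]. For $v\in BV(U)$, $\|Dv\|$ is a finite Radon measure on $U$. It is subadditive in $v$, and does not increase when $v$ is composed with a $1$-Lipschitz function. The quantity $\|Dv\|(U)$ is lower semicontinuous under $L^1_{\rm loc}(U)$ convergence. If $v$ vanishes outside a compact subset of $U$, then $\|Dv\|(X)=\|Dv\|(U)$. The coarea formula and the lattice inequality hold:
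$$
\|Dv\|(U)=\int_{\mathbb R}\|D\chi_{\{v>s\}}\|(U)\,ds,
$$
$$
V(\max\{a,b\})+V(\min\{a,b\})\le V(a)+V(b).
$$
The latter follows by coarea from its version for sets [M, Proposition 4.7].

**(F2) Compactness** [M, Theorem 3.7]. A bounded sequence in $BV(\Omega)$ has a subsequence converging in $L^1_{\rm loc}(\Omega)$ and a.e.

**(F3) Product rule** [HKLS, Lemma 3.2]. If $v\in BV(U)$ and $\eta:X\to[0,1]$ is $L$-Lipschitz, then
$$
\|D(\eta v)\|(U)\le\int_U\eta\,d\|Dv\|+L\int_{U\cap\{0<\eta<1\}}|v|\,d\mu .
$$

**(F4) Sobolev inequality.** There are $\kappa>1$ and $S>0$ such that
$$
\|w\|_{L^\kappa(X)}\le S\,\|Dw\|(X)
$$
for all $w\in BV(X)$ vanishing outside $\Omega$. This follows from the $(\kappa,1)$-Poincaré inequality [HK, Theorem 5.1] on a ball $B\supset\Omega$ with $\mu(B\setminus\Omega)>0$. The mean $w_B$ is controlled because $|w_B|\,\mu(B\setminus\Omega)^{1/\kappa}\le\|w-w_B\|_{L^\kappa(B)}$.

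**(F5) Traces exist.** Under (H1), every $v\in BV(\Omega)$ has a trace at $\mathcal H$-a.e. point of $\partial\Omega$. By [LS, Theorem 3.4], this holds whenever $\mu|_\Omega$ is doubling, supports a $(1,1)$-Poincaré inequality, and satisfies $\mu(\Omega\cap B(z,r))\ge C^{-1}\mu(B(z,r))$ for $z\in\partial\Omega$ and $r<\operatorname{diam}\Omega$. Bounded uniform domains have these properties [BS, §4].

Fact (F5) says nothing about the values of the trace. We need it, as does [K], only so that $Tu$ is defined at points where $f<g$.

## 3. Two lemmas

The first lemma is a special case of a result in [LS, §6]. Under (H2) it has a quick proof.

**Lemma 1.** *Let $w\in BV(\Omega)$ with $Tw=0$ $\mathcal H$-a.e., and extend $w$ by zero. Then $\|Dw\|(X)=V(w)$. Equivalently, $w\in BV(X)$ and $\|Dw\|(X\setminus\Omega)=0$.*

*Proof.* By truncation and lower semicontinuity we may assume that $w$ is bounded. Put $\delta=\operatorname{dist}(\cdot,\partial\Omega)$ and $\eta_r=\tau(\delta/r-1)$. Then $\eta_rw$ vanishes outside a compact subset of $\Omega$, and $\eta_rw\to w$ in $L^1(X)$ as $r\to0$. By (F3),
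$$
\|D(\eta_rw)\|(X)\le V(w)+\frac1r\int_{\{\delta<2r\}}|w|\,d\mu .
$$
By lower semicontinuity, it suffices to show that the last term tends to $0$.

Let $r<r_0$ and $\delta(x)<2r$, and choose $y\in\partial\Omega$ with $d(x,y)<2r$. Every $z\in B(y,r)$ satisfies $x\in B(z,3r)\subset B(y,4r)$. So (H2) and doubling give a constant $c'>0$ such that
$$
\int_{\partial\Omega}\frac{\chi_{B(z,3r)}(x)}{\mu(B(z,3r))}\,d\mathcal H(z)\ \ge\ \frac{\mathcal H(\partial\Omega\cap B(y,r))}{\mu(B(y,4r))}\ \ge\ \frac{c'}r .
$$
Multiply by $|w(x)|$, integrate in $x$, and use Fubini's theorem:
$$
\frac{c'}r\int_{\{\delta<2r\}}|w|\,d\mu\le\int_{\partial\Omega}\Big(\frac1{\mu(B(z,3r))}\int_{B(z,3r)}|w|\,d\mu\Big)\,d\mathcal H(z).
$$
The integrand on the right is bounded, and tends to $0$ wherever $Tw(z)=0$. Since $\mathcal H(\partial\Omega)<\infty$, dominated convergence finishes the proof. ∎

The second lemma is essentially the localization lemma of [K, §2], where it is derived from regularity and stability theory. We use instead the classical differential inequality for volumes, familiar from density estimates for minimal surfaces (see [Ma]).

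**Lemma 2.** *For every $z\in\partial\Omega$ and $R>0$ there are a ball $B=B(z,r)$ of finite perimeter and $\rho>0$ such that*
$$
B(z,\rho)\sqsubset E_B\sqsubset B(z,R).
$$

*Proof.* By (H3) and doubling, $\liminf_{s\to0}\mu(B(z,s))/s=0$. The coarea formula for $(s-d(z,\cdot))_+$ gives $\int_0^sP(B(z,r))\,dr\le\mu(B(z,s))$. Hence $\liminf_{r\to0}P(B(z,r))=0$.

Put $\theta=1-1/\kappa$. Choose $r<R/2$ so that (H4) applies to $B=B(z,r)$ and
$$
(2S\,P(B))^{\kappa-1}<\frac{\theta R}{4S}.
$$
Then (H4) provides $\rho$. Let $E=E_B$ and $m(s)=\mu(E\setminus B(z,s))$. We must show that $m(R)=0$.

By (1), $P(E)\le P(B)$. So (F4), applied to $\chi_E-\chi_B$, gives $m(r)^{1/\kappa}\le2S\,P(B)$, and therefore
$$
m(r)^\theta<\frac{\theta R}{4S}.\tag{2}
$$

For $s>r$ and $h>0$, let $\eta=\tau\big((d(z,\cdot)-s)/h\big)$. Adding the inequalities (F3) for $\eta$ and $1-\eta$ gives
$$
\|D(\eta\chi_E)\|(X)+\|D((1-\eta)\chi_E)\|(X)\le P(E)+2\,\frac{m(s)-m(s+h)}h .
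$$
Since $E\setminus\Omega\subset B$, the function $\eta\chi_E$ vanishes outside $\Omega$. Thus $(1-\eta)\chi_E$ is a competitor, and the second term on the left is at least $P(E)$. By (F4), the first term is at least $m(s+h)^{1/\kappa}/S$. Letting $h\to0$, we obtain
$$
m(s)^{1/\kappa}\le-2S\,m'(s)\qquad\text{for a.e. }s>r .
$$
If $m(R)>0$, then $(m^\theta)'\le-\theta/(2S)$ a.e. on $(r,R)$. As $m^\theta$ is nonincreasing, this gives $m(r)^\theta\ge\theta(R-r)/(2S)$, contradicting (2). ∎

## 4. Proof of the theorem

Let $I=\inf_{\mathcal K}V$, and let $v_n\in\mathcal K$ satisfy $V(v_n)\to I$.

**Step 1: the limit.** Let $M$ bound $|f|$ and $|g|$ on the compact set $\partial\Omega$. The functions $(|v_n|-M)_+$ have zero trace $\mathcal H$-a.e., so Lemma 1 and (F4) give
$$
\|(|v_n|-M)_+\|_{L^\kappa(\Omega)}\le S\,V(v_n).
$$
Thus $(v_n)$ is bounded in $L^\kappa(\Omega)$ and in $BV(\Omega)$. By (F2), after passing to a subsequence, $v_n\to u$ a.e. Since $\kappa>1$, the convergence also holds in $L^1(\Omega)$. Hence $u\in BV(\Omega)$, $V(u)\le I$, and $\psi_1\le u\le\psi_2$ a.e.

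It remains to verify the boundary condition. We prove the following.

> **Claim.** If $z\in\partial\Omega$ and $t<f(z)$, then $u\ge t$ a.e. in $\Omega\cap B(z,\rho)$ for some $\rho>0$.

**Step 2: an admissible modification.** Since $v_1\le\psi_2$ a.e. and $\psi_2$ is continuous, $f\le Tv_1\le\psi_2$ holds $\mathcal H$-a.e. on $\partial\Omega$. Sets of full $\mathcal H$-measure are dense in $\partial\Omega$ by (H2), so $f\le\psi_2$ on all of $\partial\Omega$. We can therefore choose $R>0$ such that
$$
f>t\ \text{ on }\partial\Omega\cap B(z,2R),\qquad\psi_2>t\ \text{ on }\Omega\cap B(z,2R).
$$
Take $E=E_B$ and $\rho$ from Lemma 2. For $v\in\mathcal K$, define on $\Omega$
$$
\bar v=\tau(v-t+1),\qquad w=(\chi_E-\bar v)_+=\chi_E\,\tau(t-v).\tag{3}
$$
Then $w\in BV(\Omega)$. Extend $w$ by zero to $X$.

We have $Tw=0$ $\mathcal H$-a.e. Indeed, at $\mathcal H$-a.e. $y\in\partial\Omega\cap B(z,2R)$ we have $Tv(y)>t$, and so $0\le w\le|v-Tv(y)|$ in $\Omega$. Near any $y\in\partial\Omega\setminus B(z,2R)$, the function $w$ vanishes a.e., because $E\sqsubset B(z,R)$.

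Moreover $v+w\ge v$, and $v+w\le t<\psi_2$ at a.e. point where $w>0$. Hence
$$
v+w\in\mathcal K.\tag{4}
$$

**Step 3: the exchange inequality.** We show that
$$
V(v+w)+V(\chi_E-w)\le V(v)+V(\chi_E).\tag{5}
$$
The superlevel sets of $\bar v$ at levels in $[0,1)$ are the sets $\{v>s\}$ with $t-1\le s<t$. Those of $v-\bar v$ are the sets $\{v>s\}$ for the remaining $s$. So the coarea formula gives $V(v)=V(v-\bar v)+V(\bar v)$. By (3),
$$
v+w=(v-\bar v)+\max\{\bar v,\chi_E\},\qquad\chi_E-w=\min\{\bar v,\chi_E\}.
$$
By subadditivity and the lattice inequality, the left side of (5) is at most $V(v-\bar v)+V(\bar v)+V(\chi_E)$. This proves (5).

**Step 4: passing to the limit.** By (4), $V(v+w)\ge I$. By Lemma 1 and subadditivity,
$$
\|D(\chi_E-w)\|(X\setminus\Omega)\le\|D\chi_E\|(X\setminus\Omega).
$$
Combining these two inequalities with (5) gives
$$
\|D(\chi_E-w)\|(X)\le P(E)+V(v)-I .
$$
Apply this with $v=v_n$. The corresponding functions $w_n$ converge in $L^1(X)$ to $w_\infty=\chi_{E\cap\Omega}\,\tau(t-u)$. By lower semicontinuity,
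$$
\|D(\chi_E-w_\infty)\|(X)\le P(E).
$$
Since $\chi_E-w_\infty$ is a competitor for $B$ and $w_\infty\ge0$, property (1) forces $w_\infty=0$ a.e. Thus $u\ge t$ a.e. in $E\cap\Omega$. As $B(z,\rho)\sqsubset E$, the Claim follows.

Apply the Claim also to $(-v_n)$, which is a minimizing sequence for the data $(-\psi_2,-\psi_1,-g,-f)$. We get
$$
f(z)\le\operatorname*{ess\,lim\,inf}_{\Omega\ni x\to z}u(x)\le\operatorname*{ess\,lim\,sup}_{\Omega\ni x\to z}u(x)\le g(z)\qquad\text{for every }z\in\partial\Omega.\tag{6}
$$
By (F5), $Tu$ exists $\mathcal H$-a.e., and by (6) it lies between $f$ and $g$. So $u\in\mathcal K$, and since $V(u)\le I$, it is a strong solution. ∎

## 5. Complements

Nothing in this section is needed for the theorem. We first recover Kline's extremal solutions and his comparison theorem [K, Theorem 1.2].

**Corollary.** *Under the hypotheses of the theorem there are a minimal and a maximal strong solution. Suppose that $\mathcal K'\neq\varnothing$ is defined by continuous data $\psi_1'\ge\psi_1$, $\psi_2'\ge\psi_2$, $f'\ge f$, $g'\ge g$ (a.e.). Then the minimal solution for $\mathcal K$ lies below every solution for $\mathcal K'$, and the maximal solution for $\mathcal K'$ lies above every solution for $\mathcal K$.*

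*Proof.* A sequence of solutions is a minimizing sequence, so the set of solutions is compact in $L^1(\Omega)$. Choose a solution $u$ with least integral.

Let $u'$ be a solution for $\mathcal K'$. Then $\min\{u,u'\}\in\mathcal K$ and $\max\{u,u'\}\in\mathcal K'$. As in [K], the lattice inequality shows that $\min\{u,u'\}$ is a solution for $\mathcal K$. By the choice of $u$, it equals $u$ a.e., so $u\le u'$. Taking $\mathcal K'=\mathcal K$ shows that $u$ is minimal. The other statements follow by changing signs. ∎

**Weaker hypotheses.** Uniformity was used only through (F5). If $f=g$, then (6) already gives $Tu=f$ everywhere, so the theorem holds without (H1).

The lower bound in (H2) was used only in Lemma 1, and to obtain $f\le\psi_2$ and $\psi_1\le g$ at every boundary point rather than at almost every one. By [LS, §6], Lemma 1 needs only $\mathcal H(\partial\Omega)<\infty$. If one quotes that result, the same proof gives the theorem without the lower bound, with (6) holding at $\mathcal H$-a.e. $z$.

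**Hypothesis (H3) cannot be dropped.** Kline showed by a weighted interval that localization can fail without (H3). A variant of his example shows that existence itself can fail.

Let $X=\mathbb R$, $\Omega=(-1,1)$ and $d\mu=\omega\,dx$. Here $\omega$ is even, continuous, and affine on $[0,\frac12]$ and on $[\frac12,1]$, with $\omega(0)=1$, $\omega(\frac12)=3$ and $\omega=2$ on $[1,\infty)$. Then $\|Dv\|$ is the usual variation measure weighted by $\omega$. Hypotheses (H1) and (H2) hold. Since $\omega$ has its unique minimum at $0$, we have $E_{B(1,r)}=(0,1+r)$ for $r<1$, and symmetrically at $-1$. So (H4) holds too.

Take $\psi_1=-\infty$, $\psi_2(x)=(2x-1)_+$ and $f=g=\psi_2|_{\partial\Omega}$. Every $v\in\mathcal K$ has unweighted variation at least $1$ on $[\frac12,1)$, where $\omega>2$. Hence $V(v)>2$. But $\psi_2\chi_{(1-\varepsilon,1)}\in\mathcal K$ has energy tending to $2$ as $\varepsilon\to0$. So there is no strong solution.
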